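\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\cK}{\mathcal K}
\newcommand{\sub}{\subseteq}
\newcommand{\sminus}{\setminus}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\df}{\emph}
\newcommand{\ind}{\mathrel{\perp}}
\newcommand{\Fraisse}{Fra{\"\i}ss{\'e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tS}{S}

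\title{Towers of trees and forking in $\aleph_0$-categorical expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan and Simon conjectured that every $\aleph_0$-categorical structure has an $\aleph_0$-categorical expansion with a canonical independence relation. We disprove this conjecture. We construct an $\aleph_0$-categorical structure such that, in each of its $\aleph_0$-categorical expansions, every type of a sufficiently long tuple of distinct elements forks over the empty set. In particular, these types extend neither to invariant types nor to invariant measures. There is also a counterexample in a finite language. The construction iterates the choice of a root that Basso and Tsankov used to study the minimal flows of kaleidoscopic groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
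\label{sec:introduction}

Many defects of an $\aleph_0$-categorical structure disappear in a slightly richer one. In the dense circular order, for example, the formula $x = x$ forks over $\emptyset$, because the circle is covered by finitely many arcs and each of them has infinitely many disjoint translates. So there is no invariant type. Once a point is named, the order becomes linear, invariant types appear, and the structure is still $\aleph_0$-categorical. Dense trees behave in the same way, with a root in place of the named point. It is natural to ask which properties can always be obtained by an $\aleph_0$-categorical expansion.

The best known instance concerns the Ramsey property, which for homogeneous structures is equivalent to extreme amenability of the automorphism group \cite{KPT}. Here the answer is negative. Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il \cite{EHN} showed that Hrushovski's sparse graphs need not have an $\aleph_0$-categorical Ramsey expansion. Recently, Brenner, Hubi\v{c}ka, Jahel, and Ne\v{s}et\v{r}il \cite{BHJN} found further examples, built from parity maps and bilinear forms.

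In model theory one usually needs much less than the Ramsey property, namely fixed points in spaces of types rather than in all flows. This weaker condition and its relatives are studied in \cites{HKP, KLM, MS}, and the difference is a real one. Hrushovski's stable pseudoplane has invariant types over $\mathrm{acl}^{\mathrm{eq}}(\emptyset)$, as every stable structure does. In the main example of \cite{BHJN}, every type over $\emptyset$ already has an invariant extension.

Kaplan and Simon \cite{KS} isolated a useful condition of this kind, the existence of a \df{canonical independence relation} (\df{CIR}; see Section~\ref{sec:prelim}). They used it to prove that many automorphism groups are topologically finitely generated. Circles and trees do not have a CIR, but suitable expansions of them do, and Kaplan and Simon conjectured that \emph{every $\aleph_0$-categorical structure has an $\aleph_0$-categorical expansion which admits a CIR} \cite[Section~7]{KS}.

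For an $\aleph_0$-categorical structure $\bN$, each of the following properties implies the next (Lemma~\ref{l:implications}):
\begin{enumerate}[label=(\alph*)]
\item \label{p:cir} $\bN$ admits a CIR;
\item \label{p:types} every type over $\emptyset$ extends to an $\Aut(\bN)$-invariant type over $\bN$;
\item \label{p:measures} every type over $\emptyset$ extends to an $\Aut(\bN)$-invariant probability measure on the space of types over $\bN$;
\item \label{p:base} $\emptyset$ is an \df{extension base}, that is, no consistent formula without parameters forks over $\emptyset$.
\end{enumerate}
In the terminology of \cite{HKP}, properties \ref{p:types} and \ref{p:measures} say that the theory of $\bN$ is \df{extremely amenable} and \df{amenable}, respectively. Both follow from the Ramsey property. As far as we know, it was open for each of the four properties whether it can always be obtained in an $\aleph_0$-categorical expansion. Our main result is that even the weakest one cannot.

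\begin{theorem}[cf.\ Theorem~\ref{th:forking}]
  \label{th:intro:forking}
  There is a countable $\aleph_0$-categorical structure $\bM$ with the following property. If $\bN$ is an $\aleph_0$-categorical expansion of $\bM$ with $k$ complete $3$-types, then the formula
  \begin{equation*}
    \bigwedge_{0 \leq i < j \leq k} z_i \neq z_j
  \end{equation*}
  forks over $\emptyset$ in $\bN$.
\end{theorem}

\begin{cor}[cf.\ Corollary~\ref{c:no-cir}]
  No $\aleph_0$-categorical expansion of $\bM$ has any of the properties \ref{p:cir}--\ref{p:base}. In particular, the conjecture of Kaplan and Simon is false.
\end{cor}

The structure $\bM$ is ultrahomogeneous, with finitely many relations of each arity. The obstruction passes to all structures that interpret $\bM$, so the size of the language is not an issue.

\begin{cor}[cf.\ Corollary~\ref{c:finite-language}]
  There is an $\aleph_0$-categorical structure in a finite relational language, no $\aleph_0$-categorical expansion of which has any of the properties \ref{p:cir}--\ref{p:base}.
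\end{cor}

We do not claim that this second structure is ultrahomogeneous in its finite language (see Question~\ref{q:finitely-homogeneous}).

The same construction shows that Ramsey degrees in an $\aleph_0$-categorical structure can be infinite even if one only allows the definable colorings of \cite{KLM} and \cite{MS}. Being a first-order statement, the next theorem applies equally to parameters from elementary extensions.

\begin{theorem}[cf.\ Theorem~\ref{th:colorings}]
  For every $d$, there are a $0$-definable coloring $\chi(x, y, w; \bar z)$ with finitely many colors and a finite set $B \sub M$ such that, for every tuple $\bar z$ of distinct elements, $\chi(\cdot\,; \bar z)$ takes at least $d$ values on the triples of every copy of $B$.
\end{theorem}

We now explain the method. Its starting point is the work of Basso and Tsankov \cite{BT} on the kaleidoscopic groups of Duchesne, Monod, and Wesolek \cite{DMW}. These groups act on a dendrite with a prescribed local action around the branch points. A subgroup with good fixed point properties has to fix a \emph{root} in the dendrite, and in \cite[Theorem~7.1]{BT} the root is described as a type. The root singles out a component around every branch point and gives every pair of points a meet. In this way, it exposes the local structure at the meet to a pair which could not see it before. If the local action is not oligomorphic, the stabilizer of the root is therefore not co-precompact \cite[Corollary~7.2]{BT}. A similar mechanism appears in earlier work of Kwiatkowska \cite{Kw}. In those examples, however, the group itself is not oligomorphic.

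We apply this idea repeatedly. To each component of a tree we attach a new tree on the points \emph{outside} that component, and so on. A finite set must give up one of its points to pass to the next tree, so it sees only finitely many trees, and the structure is $\aleph_0$-categorical. A root, on the other hand, lets a pair pass to the next tree at no cost. Roots in all the trees thus produce infinitely many $3$-types. Finally, we let every $n$-element set appear as a leaf in all the trees of depth $n-1$, so that a tree without a root makes $n$-tuples fork.

Two further ingredients have precedents. Trees of trees were used by Bhattacharjee and Macpherson \cite{BM} and by Almazaydeh and Macpherson \cite{AM} to build oligomorphic Jordan groups. Coding an $n$-th layer of structure by $n$-tuples, in order to preserve $\aleph_0$-categoricity, is an idea of Cherlin and Hrushovski (see \cite{EH}).

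After some preliminaries in Section~\ref{sec:prelim}, we construct $\bM$ in Section~\ref{sec:towers}. Section~\ref{sec:roots} describes the effect of choosing roots, and the results about expansions are proved in Section~\ref{sec:expansions}.


\section{Preliminaries on forking and invariant types}
\label{sec:prelim}

All structures are countable and in countable languages. The universe of $\bN$ is denoted by $N$, and $N^{(n)}$ is the set of $n$-tuples of distinct elements of $N$. If a group $H$ acts on $N$ and $A \sub N$, then $H_A$ is the pointwise stabilizer of $A$. The action is \df{oligomorphic} if it has finitely many orbits on $N^n$ for every $n$. In that case, the action of $H_A$ is oligomorphic for every finite $A$.

\begin{fact}[Ryll-Nardzewski; see {\cite[Section~7.3]{Hod}}]
  \label{f:RN}
  A structure $\bN$ is $\aleph_0$-categorical iff $H = \Aut(\bN)$ is oligomorphic. In that case, $\bN$ is saturated, the types of $n$-tuples over $\emptyset$ correspond to the $H$-orbits on $N^n$, and a subset of $N^n$ is definable over a finite set $A$ iff it is $H_A$-invariant.
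\end{fact}

For the rest of the section, $\bN$ is $\aleph_0$-categorical and $H = \Aut(\bN)$. By saturation, the usual definitions of dividing and forking can be stated inside $\bN$. A set $U \sub N^n$, definable with parameters, \df{divides} over $\emptyset$ if there are $m \in \N$ and $h_0, h_1, \ldots \in H$ such that the sets $h_i U$ have empty intersection along any $m$ distinct indices. A definable set \df{forks} over $\emptyset$ if it is covered by finitely many definable sets that divide over $\emptyset$. We write $\tS_n(N)$ for the space of $n$-types over $N$. It is an $H$-flow, and its clopen subsets correspond to the definable subsets of $N^n$.

A CIR is an $H$-invariant ternary relation on the finite subsets of $N$ that satisfies existence, extension, monotonicity, transitivity, and stationarity over $\emptyset$ \cite{KS}. We only use independence over $\emptyset$, which we denote by $\ind$, and only the following consequences of the axioms. Here $\bar a, \bar b$ are finite tuples and $\equiv$ denotes equality of types.
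\begin{enumerate}[label=(C\arabic*)]
\item \label{c:inv} The relation $\ind$ is $H$-invariant.
\item \label{c:mon} If $\bar a \ind \bar b$ and $\bar b'$ is a subtuple of $\bar b$, then $\bar a \ind \bar b'$.
\item \label{c:ex} For all $\bar a, \bar b$, there is $\bar a' \equiv \bar a$ with $\bar a' \ind \bar b$.
\item \label{c:stat} If $\bar a \equiv \bar a'$, $\bar a \ind \bar b$, and $\bar a' \ind \bar b$, then $\bar a \bar b \equiv \bar a' \bar b$.
\end{enumerate}

The following lemma is well known. We include the proof for completeness.

\begin{lemma}
  \label{l:implications}
  For the properties listed in the introduction, we have
  \ref{p:cir} $\Rightarrow$ \ref{p:types} $\Rightarrow$ \ref{p:measures} $\Rightarrow$ \ref{p:base}.
  Moreover, a definable set that forks over $\emptyset$ is null for every $H$-invariant Borel probability measure on $\tS_n(N)$.
\end{lemma}
\begin{proof}
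  \ref{p:cir} $\Rightarrow$ \ref{p:types}. Given $\bar a$, let $p$ consist of the formulas $\phi(\bar z, \bar b)$ such that $\phi(\bar a', \bar b)$ holds for some $\bar a' \equiv \bar a$ with $\bar a' \ind \bar b$. By \ref{c:stat}, ``some'' can be replaced by ``every''. By \ref{c:mon} and \ref{c:ex}, $p$ is a consistent, complete type extending the type of $\bar a$, and it is invariant by \ref{c:inv}.

  \ref{p:types} $\Rightarrow$ \ref{p:measures}. Take a Dirac measure.

  For the last assertion, let $\mu$ be invariant and let $U$ divide, with witnesses $m$ and $(h_i)$. No type belongs to $m$ of the sets $h_i U$, so $\sum_i \mu(h_i U) < m$. All the terms are equal to $\mu(U)$, whence $\mu(U) = 0$. Forking sets are therefore null as well. This also proves \ref{p:measures} $\Rightarrow$ \ref{p:base}.
\end{proof}


\section{Towers of trees}
\label{sec:towers}

\subsection{Trees}

Let $L$ be a finite set with at least two elements. A \df{tree on $L$} is a finite, connected, acyclic graph whose set of leaves is $L$ and whose other vertices have degree $3$. We identify two such trees if there is an isomorphism between them fixing $L$. A set with at most one element carries a single, trivial tree.

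Removing a vertex of degree $3$ splits $L$ into three non-empty parts. We call this partition a \df{tripod} and its parts \df{branches}. A tripod is \df{visible} in a set $F$ if all three of its parts meet $F$. It \df{separates} $x, y, z$ if these points lie in three different parts. We use the following elementary properties.

\begin{fact}
  \label{f:trees}
  Consider a tree on a finite set $L$.
  \begin{enumerate}
  \item \label{i:t:restrict} For $F \sub L$, taking traces on $F$ is a bijection from the tripods visible in $F$ onto the tripods of a unique tree on $F$, called the \df{restriction}.
  \item \label{i:t:attach} If $|L| \geq 2$ and $x \notin L$, the extensions of the tree to $L \cup \set{x}$ are obtained by subdividing an edge and attaching $x$ to the new vertex.
  \item \label{i:t:median} Any three distinct elements of $L$ are separated by exactly one tripod.
  \item \label{i:t:siblings} Every branch is a part of exactly one tripod.
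  \item \label{i:t:inside} Let $c$ be a branch, let $x, y \in c$ be distinct, and let $z \in L \sminus c$. In the tripod that separates $x, y, z$, the part containing $z$ contains $L \sminus c$.
  \end{enumerate}
\end{fact}

In view of \ref{i:t:siblings}, every branch has two \df{siblings}, the other two parts of its tripod.

A tree on an infinite set $L$ is a family of trees on the finite subsets of $L$ that is compatible with restrictions. Its tripods are the partitions of $L$ into three parts that induce a tripod on every finite set meeting all three parts. By passing to finite subsets, we see that \ref{i:t:median}, \ref{i:t:siblings}, and \ref{i:t:inside} remain true.

\subsection{Towers}

A \df{graded set} is a set $D$ with a function $t \colon D \to \N$. Subsets of $D$ carry the restricted grading, and we write $D^0 = t^{-1}(0)$. For $b \sub D^0$, we denote by $D/b$ the set $D \sminus b$ graded by $x \mapsto \max(t(x) - 1, 0)$.

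\begin{defn}
  \label{df:tower}
  A \df{tower} $\tau$ on a finite graded set $D$ consists of a tree on $D^0$ and, for every branch $b$ of this tree, a tower $\tau_b$ on $D/b$.
\end{defn}

Branches are non-empty, so $|D/b| < |D|$ and this is a definition by recursion on $|D|$. The same recursion shows that \emph{a finite graded set carries only finitely many towers}.

The \df{restriction} of $\tau$ to $F \sub D$ is also defined recursively. Its tree is the restriction to $F^0$ of the tree of $\tau$. Each branch of this tree is of the form $b \cap F$ for a unique branch $b$ whose tripod is visible in $F$, and to it we attach the restriction of $\tau_b$ to $F/(b \cap F) \sub D/b$. The towers attached to the other branches are forgotten. By induction, restricting first to $F$ and then to $F' \sub F$ is the same as restricting to $F'$.

A tower on an infinite graded set $D$ is a compatible family of towers on its finite subsets. It again determines a tree on $D^0$ and a tower $\tau_b$ on $D/b$ for every branch $b$. To define $\tau_b$ on a finite set $F \sub D \sminus b$, choose a finite $F' \supseteq F$ in which the tripod of $b$ is visible, and restrict to $F$ the tower attached to $b \cap F'$. By compatibility, the choice of $F'$ does not matter.

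We can now descend through a tower, finite or infinite. The empty sequence is the \df{level} of \df{depth} $0$, and its tower is $\tau$. If $s$ is a level of depth $d$ with tower $\tau_s$ and $b$ is a branch of the tree of $\tau_s$, we say that $b$ is a \df{branch at $s$}. The sequence $(s, b)$ is then a level of depth $d+1$, with tower $(\tau_s)_b$. The set of leaves of the tree at the level $s = (b_0, \ldots, b_{d-1})$ is
\begin{equation}
  \label{eq:leaves}
  L_s = \set{x \in D : t(x) \leq d} \sminus (b_0 \cup \cdots \cup b_{d-1}).
\end{equation}
Elements of $b_i$ have grade at most $i$. Hence \emph{every element of grade $d$ is a leaf at every level of depth $d$}.

A \df{route} is a sequence $(c_0, \ldots, c_d)$, given together with a level $(b_0, \ldots, b_{d-1})$, such that $c_i$ is a sibling of $b_i$ for all $i < d$ and $c_d$ is a branch at that level. If a tower on a finite set is extended to a larger set, then every level and every route of the small tower is the trace of a unique level or route of the large one. We write $\tilde b$ for the branch with trace $b$.

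\begin{lemma}
  \label{l:extension}
  Let $D' = D \sqcup \set{x}$ be a finite graded set and let $\tau$ be a tower on $D$.
  \begin{enumerate}
  \item \label{i:e:plain} The tower $\tau$ extends to $D'$. In particular, every finite graded set carries a tower.
  \item \label{i:e:route} If $t(x) = 0$ and $(c_0, \ldots, c_d)$ is a route of $\tau$, the extension can be chosen so that $x \in \tilde c_i$ for all $i \leq d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We argue by induction on $|D|$. By the induction hypothesis, every graded set with at most $|D|$ elements carries a tower.

  \ref{i:e:plain} If $t(x) > 0$, keep the tree of $\tau$. If $t(x) = 0$, extend it to $D^0 \cup \set{x}$ in any way. Let $b$ be a branch of the old tree. If $x \in \tilde b$, then $D'/\tilde b = D/b$ and we attach $\tau_b$ to $\tilde b$. Otherwise $D'/\tilde b = (D/b) \sqcup \set{x}$, and we attach an extension of $\tau_b$ given by the induction hypothesis. If there is a new tripod, it is not visible in $D$, and we attach arbitrary towers to its branches.

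  \ref{i:e:route} Let $(b_0, \ldots, b_{d-1})$ be the level of the route. In the construction above, attach $x$ to the edge that ends in some leaf from $c_0$. Then $x \in \tilde c_0$. If $d > 0$, then $x \notin \tilde b_0$, and $x$ has grade $0$ in $D'/\tilde b_0$. Extend $\tau_{b_0}$ by applying the induction hypothesis to the route $(c_1, \ldots, c_d)$.
\end{proof}

\begin{lemma}
  \label{l:amalgamation}
  Let $E = D_1 \cup D_2$ be a finite graded set. Any two towers on $D_1$ and $D_2$ that agree on $D = D_1 \cap D_2$ have a common extension to $E$.
\end{lemma}
\begin{proof}
  Adding points one at a time, we reduce to the case $D_1 = D \sqcup \set{x}$ and $D_2 = D \sqcup \set{y}$, which we prove by induction on $|D|$.

  We first choose a tree on $E^0$ extending the two given trees. If at most one of $x$ and $y$ has grade $0$, we take the larger tree. If both have grade $0$ and $|D^0| \leq 1$, we take the only tree on $E^0$. In the remaining case, each of the two trees is obtained from the tree on $D^0$ by attaching a leaf to an edge. We perform both attachments, using two different new vertices even if the edges coincide. In all cases, a tripod of the resulting tree that is visible in both $D_1$ and $D_2$ is visible in $D$. Indeed, in the first case one of $D_1^0$, $D_2^0$ equals $D^0$, and in the other two cases every new tripod has $\set{x}$ or $\set{y}$ as a part.

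  Now let $b$ be a branch of this tree. We need a tower on $E/b$.
  \begin{itemize}
  \item Suppose that the tripod of $b$ is visible in $D$. We are given towers on the subsets $D_1 \sminus b$ and $D_2 \sminus b$ of $E/b$, and they agree on $D \sminus b$. If $x$ or $y$ is in $b$, one of them extends the other and we use it. Otherwise we amalgamate them, which is possible because $|D \sminus b| < |D|$.
  \item If the tripod is visible in exactly one set $D_i$, we are given a tower on $D_i \sminus b$, and we extend it to $E/b$ by Lemma~\ref{l:extension}.
  \item If the tripod is visible in neither $D_1$ nor $D_2$, we take any tower on $E/b$.
  \end{itemize}
  By the definition of restriction, the resulting tower extends both given ones.
\end{proof}

\subsection{The structure \texorpdfstring{$\bM$}{M}}

For a set $A$, let $D(A)$ be the set of its non-empty finite subsets, graded by $t(S) = |S| - 1$. We identify $a \in A$ with $\set{a}$, so that $D(A)^0 = A$.

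Let $\cK$ be the class of finite sets $A$ equipped with a tower on $D(A)$. We regard its members as relational structures. The language has one $n$-ary symbol for each tower on $D(\set{1, \ldots, n})$, and this symbol holds of the tuples in $A^{(n)}$ that induce this tower. The embeddings in $\cK$ are then exactly the injections that respect the towers.

\begin{prop}
  \label{p:Fraisse}
  The class $\cK$ is a \Fraisse{} class with strong amalgamation. Its limit $\bM$ is $\aleph_0$-categorical.
\end{prop}
\begin{proof}
  The class is hereditary, and for each $n$ it has a finite, non-zero number of members with universe $\set{1, \ldots, n}$. Suppose that $A_1, A_2 \in \cK$ agree on their intersection, which may be empty. As $D(A_1) \cap D(A_2) = D(A_1 \cap A_2)$, Lemma~\ref{l:amalgamation} gives a tower on $D(A_1) \cup D(A_2)$ extending both towers, and Lemma~\ref{l:extension} extends it to $D(A_1 \cup A_2)$. This proves strong amalgamation and joint embedding. The limit is ultrahomogeneous and has finitely many $n$-element substructures up to isomorphism for every $n$, so its automorphism group is oligomorphic.
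\end{proof}

From now on, $G = \Aut(\bM)$. The structure of $\bM$ amounts to a tower on $D(M)$, and all levels, branches, and routes will refer to this tower. The group $G$ acts on them in the natural way.

\begin{prop}
  \label{p:generic}
  Let $s$ be a level of depth $d$.
  \begin{enumerate}
  \item \label{i:g:born} Every $(d+1)$-element subset of $M$ belongs to $L_s$. In particular, there are tripods at $s$.
  \item \label{i:g:open} There is a finite $A \sub M$ such that $G_A$ fixes $s$.
  \item \label{i:g:route} For every route $(c_0, \ldots, c_d)$, the set $M \cap c_0 \cap \cdots \cap c_d$ is infinite. In particular, every branch at $s$ is infinite.
  \end{enumerate}
\end{prop}
\begin{proof}
  \ref{i:g:born} This was observed after \eqref{eq:leaves}.

  \ref{i:g:open} Let $s = (b_0, \ldots, b_{d-1})$. Choose $A$ so that $D(A)$ contains a leaf from each part of the tripod of each $b_i$. If $g \in G_A$ fixes the level $(b_0, \ldots, b_{i-1})$, it preserves the tree at that level. By Fact~\ref{f:trees}~\ref{i:t:median}, it then fixes each part of the tripod of $b_i$ setwise. We conclude by induction on $i$.

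  \ref{i:g:route} Let $A \sub M$ be any finite set so large that the tripods of $c_0, \ldots, c_d$ are visible in $D(A)$. The route has a trace on $D(A)$, which is a route of the tower on $D(A)$. By Lemma~\ref{l:extension}, this tower extends to $D(A) \cup \set{x}$, where $x$ is a new point lying in every branch of the route, and then further to $D(A \cup \set{x})$. The resulting member of $\cK$ embeds in $\bM$ over $A$, and the image of $x$ is a point of $c_0 \cap \cdots \cap c_d$ outside $A$. As $A$ can be arbitrarily large, there are infinitely many such points. Every branch is the last term of some route, which gives the final assertion.
\end{proof}


\section{Roots and the colorings they define}
\label{sec:roots}

In \cite[Section~4.2]{BT}, a root $\xi$ of a dendrite is used through the components that contain it. The meet of two points $x, y$ is the place where one of these components leaves the arc $[x, y]$. The only property of these components that we need is that any two of them intersect.

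\begin{defn}
  \label{df:root-system}
  Let $d \geq 1$. A \df{root system of height $d$} is a family $R = (R_s)$, indexed by the levels $s$ of depth less than $d$, where $R_s$ is a non-empty set of pairwise intersecting branches at $s$. A level $(b_0, \ldots, b_{d-1})$ \df{follows} $R$ if $b_i \in R_{(b_0, \ldots, b_{i-1})}$ for all $i < d$.
\end{defn}

As all the sets $R_s$ are non-empty, every root system is followed by some level.

We say that a branch $b$ \df{hangs between} $x$ and $y$ if one sibling of $b$ contains $x$ and the other contains $y$. \emph{At most one member of $R_s$ hangs between $x$ and $y$.} Indeed, two such branches have a common element $z$. Both of their tripods separate $x, y, z$, so the tripods are equal by Fact~\ref{f:trees}~\ref{i:t:median}, and then so are the two branches.

Given a root system $R$ of height $d$ and points $x, y \in M$, we can therefore define a sequence of branches as follows. If $i < d$ and $b_0, \ldots, b_{i-1}$ have been defined, let $b_i$ be the member of $R_{(b_0, \ldots, b_{i-1})}$ that hangs between $x$ and $y$. If there is none, the sequence stops. For $w \in M$, put
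\begin{equation*}
  \chi_R(x, y, w) =
  \begin{cases}
    j & \text{if $b_j$ is defined and $w \in b_j$,} \\
    d & \text{if there is no such $j$.}
  \end{cases}
\end{equation*}
This is unambiguous because the branches $b_j$ are pairwise disjoint, by \eqref{eq:leaves}. No choices were made, so
\begin{equation}
  \label{eq:equivariant}
  \chi_{gR}(gx, gy, gw) = \chi_R(x, y, w) \quad \text{for all } g \in G.
\end{equation}

\begin{lemma}
  \label{l:all-colors}
  For every level $s$ of depth $d \geq 1$, there is a finite set $B_s \sub M$ such that, whenever $s$ follows a root system $R$ of height $d$, the coloring $\chi_R$ takes all the values $0, \ldots, d-1$ on $B_s^3$.
\end{lemma}
\begin{proof}
  Write $s = (b_0, \ldots, b_{d-1})$ and let $b_i', b_i''$ be the siblings of $b_i$. By Proposition~\ref{p:generic}~\ref{i:g:route}, there are points of $M$ with
  \begin{equation*}
    x \in \bigcap_{i < d} b_i', \qquad y \in \bigcap_{i < d} b_i'', \qquad w_j \in b_j \cap \bigcap_{i < j} b_i' \quad (j < d).
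  \end{equation*}
  Let $B_s$ be the set of these points. Every $b_i$ hangs between $x$ and $y$. So if $s$ follows $R$, the sequence of branches that $R$ associates to $(x, y)$ is $s$ itself, and $\chi_R(x, y, w_j) = j$.
\end{proof}

A tuple of distinct points provides roots at all sufficiently shallow levels at once. This gives our first application.

\begin{theorem}
  \label{th:colorings}
  For every $d \geq 1$, there are a $0$-definable map
  \begin{equation*}
    \chi \colon M^3 \times M^{(d)} \to \set{0, \ldots, d}
  \end{equation*}
  and a finite set $B \sub M$ with the following property. For every $\bar z \in M^{(d)}$ and every copy $B'$ of $B$ in $\bM$, the coloring $\chi(\cdot\,; \bar z)$ takes at least $d$ values on $(B')^3$.
\end{theorem}
\begin{proof}
  Let $\bar z = (z_0, \ldots, z_{d-1})$. For a level $s$ of depth $i < d$, the set $\set{z_0, \ldots, z_i}$ is a leaf at $s$ by Proposition~\ref{p:generic}~\ref{i:g:born}. Let $R(\bar z)_s$ be the set of branches at $s$ that contain this leaf. Then $R(\bar z)$ is a root system of height $d$, and $R(\bar z)_s$ contains one part of every tripod at $s$. Put $\chi(\cdot\,; \bar z) = \chi_{R(\bar z)}$. By \eqref{eq:equivariant}, the map $\chi$ is $G$-invariant, so it is $0$-definable.

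  Choose one tripod at every level. Let $S$ be the set of the $3^d$ levels of depth $d$ obtained by picking a part of the chosen tripod at each step, and let $B = \bigcup_{s \in S} B_s$. For every $\bar z$, some member of $S$ follows $R(\bar z)$, so $\chi(\cdot\,; \bar z)$ takes at least $d$ values on $B^3$ by Lemma~\ref{l:all-colors}. Any copy of $B$ has the form $gB$ with $g \in G$, and for it we apply the same argument to $g^{-1} \bar z$.
\end{proof}


\section{Forking in the expansions}
\label{sec:expansions}

\subsection{Heavy branches}

In this subsection, $H$ is a subgroup of $G$, not necessarily closed, that acts oligomorphically on $M$. We denote by $H_s$ the stabilizer of a level $s$ in $H$. It acts on $L_s$ and on the set of branches at $s$.

If $H_s$ fixes a root, then a set with infinitely many disjoint translates cannot contain this root. This suggests how to look for a root when none is given.

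\begin{defn}
  A branch $b$ at a level $s$ is \df{heavy} if $L_s \sminus b$ has infinitely many pairwise disjoint translates under $H_s$.
\end{defn}

Since $H_{hs} = h H_s h^{-1}$, every $h \in H$ maps the heavy branches at $s$ onto the heavy branches at $hs$.

\begin{lemma}
  \label{l:heavy-exists}
  There is a heavy branch at every level.
\end{lemma}
\begin{proof}
  Let $s$ be a level of depth $d$. We first check that $H_s$ has finitely many orbits on the branches at $s$. By Proposition~\ref{p:generic}~\ref{i:g:open}, $H_s$ contains $H_A$ for some finite $A$, so it is oligomorphic on $M$. Every leaf at $s$ is a subset of $M$ with at most $d+1$ elements, so $H_s$ has finitely many orbits on triples of leaves. It remains to note that sending a triple of distinct leaves to the part of their tripod that contains the first one is an $H_s$-equivariant surjection onto the set of branches.

  Next we find infinitely many branches with pairwise disjoint complements. All branches at $s$ are infinite, by Proposition~\ref{p:generic}~\ref{i:g:route}. So Fact~\ref{f:trees}~\ref{i:t:inside} shows that every branch $c$ contains the complement of another branch $e$. In particular, $c$ contains two disjoint branches, namely the siblings of $e$. Start with any branch $c_0$, and recursively choose disjoint branches $c_i', c_{i+1} \sub c_i$. The sets $c_i'$ are pairwise disjoint, and each of them contains $L_s \sminus e_i$ for some branch $e_i$.

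  Infinitely many of the $e_i$ lie in a single $H_s$-orbit, and each of those is heavy.
\end{proof}

\begin{prop}
  \label{p:cover}
  Let $k$ be the number of $H$-orbits on $M^3$. There are $n \leq k+1$ and sets $U_0, U_1 \sub M^{(n)}$, definable in $\bM$ with parameters, such that $U_0 \cup U_1 = M^{(n)}$ and, for each $\epsilon \in \set{0, 1}$, there are $h_0, h_1, \ldots \in H$ for which the sets $h_i U_\epsilon$ are pairwise disjoint.
\end{prop}
\begin{proof}
  Suppose that at every level of depth at most $k$, any two heavy branches intersect. By Lemma~\ref{l:heavy-exists}, the heavy branches then form a root system $R$ of height $k+1$. This system is $H$-invariant, so by \eqref{eq:equivariant}, $\chi_R$ is constant on the $H$-orbits in $M^3$. On the other hand, some level follows $R$, so $\chi_R$ takes at least $k+1$ values by Lemma~\ref{l:all-colors}. This is a contradiction.

  Hence there are a level $s$ of depth $d \leq k$ and two disjoint heavy branches $e_0, e_1$ at $s$. Let $n = d+1$ and define
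  \begin{equation*}
    U_\epsilon = \big\{ \bar z \in M^{(n)} : \set{z_0, \ldots, z_d} \in L_s \sminus e_\epsilon \big\}.
  \end{equation*}
  Every $n$-element subset of $M$ is a leaf at $s$, by Proposition~\ref{p:generic}~\ref{i:g:born}, and no leaf belongs to both $e_0$ and $e_1$. So $U_0 \cup U_1 = M^{(n)}$.

  By Proposition~\ref{p:generic}~\ref{i:g:open}, applied to the level $(s, e_\epsilon)$, the set $U_\epsilon$ is $G_A$-invariant for some finite $A$. It is therefore definable, by Fact~\ref{f:RN}. Finally, as $e_\epsilon$ is heavy, there are $h_0, h_1, \ldots \in H_s$ such that the sets $h_i(L_s \sminus e_\epsilon)$ are pairwise disjoint. The sets $h_i U_\epsilon$ are then pairwise disjoint too.
\end{proof}

\subsection{Proofs of the main results}

\begin{theorem}
  \label{th:forking}
  Let $\bN$ be an $\aleph_0$-categorical expansion of $\bM$ with $k$ complete $3$-types. Then $M^{(k+1)}$ forks over $\emptyset$ in $\bN$. Consequently, every type of a tuple of more than $k$ distinct elements forks over $\emptyset$.
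\end{theorem}
\begin{proof}
  Apply Proposition~\ref{p:cover} to $H = \Aut(\bN)$, which is an oligomorphic subgroup of $G$ with $k$ orbits on $M^3$. The sets $U_0$ and $U_1$ are definable in $\bN$ and divide over $\emptyset$, with $m = 2$. For every $r \geq n$, the set $M^{(r)}$ is covered by $U_0 \times M^{r-n}$ and $U_1 \times M^{r-n}$, which divide as well. This applies to all $r \geq k+1$.
\end{proof}

\begin{cor}
  \label{c:no-cir}
  Let $\bN$ be an $\aleph_0$-categorical expansion of $\bM$. Then $\bN$ has none of the properties \ref{p:cir}--\ref{p:base}. In particular, it does not admit a CIR. Moreover, no finite set is an extension base in $\bN$, and $\Aut(\bN)$ is not amenable.
\end{cor}
\begin{proof}
  The first assertion follows from Theorem~\ref{th:forking} and Lemma~\ref{l:implications}. Naming the elements of a finite set preserves $\aleph_0$-categoricity, which gives the statement about extension bases. Finally, the types of $k+1$ distinct elements form a non-empty subflow of $\tS_{k+1}(N)$. By Lemma~\ref{l:implications}, this subflow carries no invariant probability measure.
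\end{proof}

\begin{remark}
  The length of the tuple in Theorem~\ref{th:forking} has to depend on the expansion. If we name $n$ distinct points, their type is invariant, so $M^{(n)}$ does not fork. In terms of the construction, the named points provide a root system of height $n$.
\end{remark}

To pass to a finite language, we use the following result of Hrushovski.

\begin{fact}[see {\cite[Section~7.4]{Hod}}]
  \label{f:encoding}
  Every $\aleph_0$-categorical structure is interpretable, without parameters, in an $\aleph_0$-categorical structure in a finite relational language.
\end{fact}

\begin{cor}
  \label{c:finite-language}
  An $\aleph_0$-categorical structure that interprets $\bM$ without parameters has none of the properties \ref{p:cir}--\ref{p:base}. Consequently, there is an $\aleph_0$-categorical structure in a finite relational language, no $\aleph_0$-categorical expansion of which has any of these properties.
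\end{cor}
\begin{proof}
  Let $\bN$ be $\aleph_0$-categorical and let $f \colon Y \to M$ be an interpretation, where $Y \sub N^r$ is $0$-definable. The group $\Aut(\bN)$ acts on $\bM$ by automorphisms in such a way that $f$ is equivariant. Its image $H \leq G$ is oligomorphic because $f$ is onto. Let $n$, $U_0$, and $U_1$ be given by Proposition~\ref{p:cover}. The preimages of $U_0$ and $U_1$ in $Y^n$ are definable in $\bN$ and divide over $\emptyset$. Their union is the preimage of $M^{(n)}$, which is non-empty and $0$-definable. So \ref{p:base} fails, and by Lemma~\ref{l:implications}, so do the other properties.

  For the second assertion, apply Fact~\ref{f:encoding} to $\bM$. Every expansion of the resulting structure still interprets $\bM$.
\end{proof}

\subsection{Two questions}

Our argument leaves open two weaker forms of the conjecture. The first restricts the class of structures. The relations of $\bM$ have unbounded arity, because the leaves that first appear at depth $d$ are sets of size $d+1$, and Fact~\ref{f:encoding} does not provide ultrahomogeneity in the finite language.

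\begin{question}
  \label{q:finitely-homogeneous}
  Does every structure that is ultrahomogeneous in a finite relational language have an $\aleph_0$-categorical expansion that admits a CIR?
\end{question}

The second weakens the conclusion in a different direction from \ref{p:base} (compare \cite[Section~7]{KS}).

\begin{question}
  Does every $\aleph_0$-categorical structure have an $\aleph_0$-categorical expansion with trivial Lascar group?
\end{question}

\providecommand{\cites}[1]{\cite{#1}}

\end{document}
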